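\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\pl}{\underline{p}}
\newcommand{\ph}{\overline{p}}

\title{A Short Proof of the Virality Threshold Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dasaratha and He study rational agents who endorse signals drawn from a feed that favors popular signals. Their main theorem identifies a critical weight on popularity. For positive weights up to this value, majority rule is the only limit equilibrium. From this value onward, every limit equilibrium has a steady state in which most of the feed is wrong. We give a short, self-contained proof of the full theorem, including the critical case. The dynamics reduce to a scalar recursion, which we control with three explicit test functions. The equilibrium analysis reduces to one comparison with majority rule, made at the lowest rest point of that recursion.
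\end{abstract}

\section{Introduction}

When a news feed favors stories that earlier users endorsed, an early mistake can sustain itself. Later users see the mistaken stories, believe them, and endorse them again. How much weight must the feed put on popularity before this can happen to users who understand how the feed works?

\citet{DH}, henceforth DH, give an exact answer in their Theorem~2. Let $\lambda^*$ be the smallest weight at which the mechanical rule of following the majority of one's feed has a misleading rest point. Then $\lambda^*$ is also the threshold for rational agents, whichever limit equilibrium they play.

Two things make this hard to prove. At $\lambda^*$ the misleading rest point repels from one side, so it is unclear whether society can settle there. In addition, equilibrium beliefs depend on the probabilities of reaching different steady states, and no formula for these is available. DH apply the differential-equation method of stochastic approximation to a two-dimensional process. They then use a multiscale stopping-time construction for one-sided rest points, a separate modification of the process for stable ones, and concentration inequalities for nearby strategies. Finally, they identify the equilibrium in three steps, supported by several binomial lemmas.

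We prove the same theorem by a shorter route, with three changes.

First, we follow the probability $p_t$ that a sampled signal is correct. Up to a summable error, its expected change depends on $p_t$ alone. The problem is therefore one-dimensional from the start.

Second, each fact we need about $p_t$ comes from computing the one-step expected change of an explicit function. In particular, one stopped process, $t^{-1/3}/(b-p_t)$, shows that society can stay below a barrier $b$ forever. It treats stable and one-sided rest points together.

Third, we compare an equilibrium with majority rule at a single point, the lowest accuracy $\pl$ that the equilibrium can sustain. Agents in a large society are nearly sure that their feed is at least about this accurate. If they nevertheless override its majority at some observation, then doing so is also weakly better when accuracy is exactly $\pl$. Hence majority rule does no better than the equilibrium at $\pl$. This observation yields both uniqueness up to $\lambda^*$ and the existence of misleading steady states beyond it.

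No result of DH or of the urn literature is assumed. The outside tools are Kakutani's theorem, weak compactness of probability measures on $[0,1]$, and textbook martingale theory (convergence, optional stopping, and the strong law).

\subsection{Related Literature}

The model, the theorem, and the use of majority rule as a benchmark are due to DH, whose proof is the only earlier one we know. We keep their fixed-point argument for existence and their device of pairing mirror-image observations. The concavity property behind our Lemma~\ref{lem:maj} is part of their Lemma~5; we derive it more directly. Urn methods are applied to other social-learning problems by \citet{ABM} and \citet{DF}.

The probabilistic facts we use are of known types. \citet{HLS} prove convergence for nonlinear urns. \citet{Pem} determines when such an urn can converge to a one-sided rest point, or \emph{touchpoint}. His method is adapted by \citet{Ren} to scalar stochastic approximation and by DH to their model. Those touchpoint results allow less regular drifts than the polynomials that arise here.

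Our barrier argument belongs to the Lyapunov-function tradition of \citet{Lam}. Its closest antecedent is \citet[Theorem~1]{MV}, who prove transience of an urn-related walk $X_t$ by stopping the process $t/X_t^2$. With $X_t=t(b-p_t)$, our function is the variant $t^{2/3}/X_t$. Our convergence proof is the standard almost-supermartingale argument \citep{RS}, and the recursion in the proof of Lemma~\ref{lem:belief} is of the kind studied by \citet{Chung}. What we add is the scalar reduction, the comparison at the lowest rest point, and the resulting short proof.

\section{Model}

We recall the model of DH. A state $\omega\in\{-1,1\}$ is drawn uniformly. There are $n$ agents, who move in a uniformly random order and do not learn their positions. Each has a private signal in $\{-1,1\}$. Given $\omega$, these signals are independent, and each is \emph{correct} (equal to $\omega$) with probability $q\in(1/2,1)$.

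Society keeps a pool of signals, each with a positive \emph{score}. The pool starts with $n_0$ \emph{seeds}. Given $\omega$, their values and scores are i.i.d., with a law that treats the two states symmetrically. Fix integers $0<C<K\le n_0$ and a \emph{virality weight} $\lambda\in[0,1]$. On her turn, an agent sees the values of $K$ independent draws from the pool. Each draw is proportional to score with probability $\lambda$ and uniform otherwise. She endorses $C$ of the draws. Each endorsement adds one to that signal's score, and pays her $u>0$ if the signal is correct. Her own signal then joins the pool with score one.

\subsection{Strategies and Limit Equilibrium}

An \emph{observation} $o=(s,k)$ consists of the private signal $s$ and the number $k$ of positive draws. A strategy $\sigma$ assigns to it a distribution over the number of positive endorsements, which must lie between
\[
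L_k=\max\{0,C+k-K\}\qquad\text{and}\qquad U_k=\min\{k,C\}.
\]
Write $\bar\sigma(s,k)$ for the mean of this distribution. The \emph{mirror} of $(s,k)$ is $(-s,K-k)$. A strategy is \emph{state symmetric} if the number of negative endorsements at the mirror of $o$ has the same law as the number of positive endorsements at $o$. From now on all strategies are state symmetric. The set
\[
O^+=\{(s,k): k>K/2,\text{ or }k=K/2\text{ and }s=1\}
\]
contains exactly one observation from each mirror pair.

\begin{defn}
\emph{Majority rule} $\sigma^{\maj}$ chooses $U_k$ on $O^+$ and $L_k$ elsewhere. A \emph{symmetric equilibrium} is a Bayesian Nash equilibrium in which all agents use the same state-symmetric strategy. A \emph{limit equilibrium} is a limit of symmetric equilibria $\sigma_j$ of societies with $n_j\to\infty$ agents, the other parameters being fixed.
\end{defn}

\begin{prop}\label{prop:exist}
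A limit equilibrium exists.
\end{prop}

All proofs are in the Appendix.

\section{Steady States and Equilibrium Steady States}

\subsection{Sampling Accuracy and Steady States}

Let an infinite sequence of agents use $\sigma$. After $t$ moves, let $x_t$ be the share of total score held by correct signals (the \emph{viral accuracy}), and let $z_t$ be the fraction of signals in the pool that are correct. Each of the next agent's draws is correct with probability
\[
p_t=\lambda x_t+(1-\lambda)z_t,
\]
the \emph{sampling accuracy}. By symmetry these processes have the same law in both states, so we take $\omega=1$ when studying them.

\begin{defn}
A \emph{steady state} of $\sigma$ is a point $x$ such that $x_t\to x$ with positive probability. It is \emph{strictly informative} if $\lambda x+(1-\lambda)q>1/2$, and \emph{strictly misleading} if $\lambda x+(1-\lambda)q<1/2$.
\end{defn}

Put $q_1=q$, $q_{-1}=1-q$, and $P_k(p)=\binom Kk p^k(1-p)^{K-k}$. At sampling accuracy $p$, the expected number of correct endorsements and the expected share of new score that goes to correct signals are, respectively,
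\[
A_\sigma(p)=\sum_{s,k}q_sP_k(p)\,\bar\sigma(s,k)
\qquad\text{and}\qquad
\Phi_\sigma(p)=\frac{q+A_\sigma(p)}{1+C}.
\]
Define the \emph{drift}
\[
g_\sigma(p)=\lambda\Phi_\sigma(p)+(1-\lambda)q-p.
\]
This is a polynomial, and $g_\sigma(0)>0>g_\sigma(1)$ because $0<\Phi_\sigma<1$. Its roots in $[0,1]$, which we simply call \emph{roots}, thus form a finite nonempty subset of $(0,1)$. Let $\pl_\sigma$ be the smallest and $\ph_\sigma$ the largest.

DH work with the \emph{inflow accuracy function} $\phi_\sigma(x)=\Phi_\sigma(\lambda x+(1-\lambda)q)$. Direct substitution shows that the fixed points of $\phi_\sigma$ are the numbers $x=\Phi_\sigma(p)$ with $p$ a root, and that then $\lambda x+(1-\lambda)q=p$.

Write $\E_t$ and $\Prob_t$ for expectation and probability given the seeds and the first $t$ moves.

\begin{lem}\label{lem:drift}
There is a constant $\kappa$, depending only on the seeds, such that for every $\sigma$ and $t\ge1$ the increment $\Delta_t=p_{t+1}-p_t$ satisfies
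\begin{equation}\label{eq:drift}
|\Delta_t|\le\frac1t,\qquad \Bigl|\E_t\Delta_t-\frac{g_\sigma(p_t)}t\Bigr|\le\frac{\kappa}{t^2}.
\end{equation}
If $V:[0,1]\to\mathbb R$ has a Lipschitz derivative, there is a constant $c$, depending only on $V$ and the seeds, such that
\begin{equation}\label{eq:test}
\Bigl|\E_tV(p_{t+1})-V(p_t)-\frac{V'(p_t)g_\sigma(p_t)}t\Bigr|\le\frac c{t^2}.
\end{equation}
\end{lem}

This lemma has two consequences for steady states. The second requires no stability assumption on the root.

\begin{prop}\label{prop:conv}
Almost surely, $p_t$ converges to a root $p_\infty$ of $g_\sigma$ and $x_t\to\Phi_\sigma(p_\infty)$.
\end{prop}

\begin{prop}\label{prop:trap}
If $g_\sigma$ has a root below $1/2$, then $\sigma$ has a strictly misleading steady state.
\end{prop}

\subsection{Majority Rule and the Critical Weight}

We use the subscript $\maj$ for objects associated with $\sigma^{\maj}$.

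\begin{defn}
The \emph{critical virality weight} $\lambda^*$ is the infimum of the weights $\lambda\in[0,1]$ at which $\phi_{\maj}$ has a fixed point in $[0,1/2]$, with $\inf\emptyset=\infty$.
\end{defn}

\begin{lem}\label{lem:maj}
\textup{(i)} The drift $g_{\maj}$ has exactly one root $p^I$ in $[1/2,1]$, and $\Phi_{\maj}(p^I)>q$. If $\lambda>0$, then $g_{\maj}>0$ on $[1/2,q]$.

\textup{(ii)} We have $\lambda^*>0$. The minimum of $g_{\maj}$ on $[0,1/2]$ is positive if $\lambda<\lambda^*$, zero if $\lambda=\lambda^*$, and negative if $\lambda>\lambda^*$.
\end{lem}

\subsection{Equilibrium Steady States}

We can now state the theorem.

\begin{thm}[DH, Theorem 2]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] If $0<\lambda\le\lambda^*$, then $\sigma^{\maj}$ is the unique limit equilibrium.
\item[\textup{(b)}] If $\lambda<\lambda^*$, then $\sigma^{\maj}$ has exactly one steady state. It is strictly greater than $q$, and hence strictly informative.
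\item[\textup{(c)}] If $\lambda\ge\lambda^*$, then every limit equilibrium has a strictly misleading steady state.
\end{enumerate}
\end{thm}

Two more results connect the dynamics to equilibrium. When the others use $\sigma$, the sampling accuracy faced by one of $n$ agents has law
\[
\mu_{\sigma,n}=\frac1n\sum_{t=0}^{n-1}\operatorname{Law}_\sigma(p_t).
\]

\begin{lem}\label{lem:belief}
If $\sigma_j\to\sigma$ and $n_j\to\infty$, then every weak limit point of $\mu_{\sigma_j,n_j}$ is supported on $[\pl_\sigma,\ph_\sigma]$.
\end{lem}

\begin{prop}\label{prop:compare}
Let $\lambda>0$, and let $\sigma\ne\sigma^{\maj}$ be a limit equilibrium. Then $\pl_\sigma<1/2$ and $g_{\maj}(\pl_\sigma)<0$.
\end{prop}

The second inequality is impossible for $\lambda\le\lambda^*$ once the first holds, which gives part (a). The first inequality supplies the root needed for part (c).

\section{Overview of Techniques}

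\textbf{Convergence.} Two test functions are inserted in \eqref{eq:test}. An antiderivative of $g_\sigma$ increases on average, which forces $p_t$ to converge. The squared distance to an interval around all the roots decreases on average, at a rate that is uniform over nearby strategies. This gives Lemma~\ref{lem:belief}.

\textbf{Steady states.} At or just above any root there is a barrier $b$ below which the upward drift is at most a constant times $(b-p)^2$. The derivative of $1/(b-p)$ cancels this factor. So $1/(b-p_t)$ gains only $O(1/t)$ per period on average, as long as $b-p_t>t^{-1/3}$. Its expected growth is logarithmic, while it must grow to $t^{1/3}$ before $p_t$ can reach the barrier. From a late start well below $b$, this is unlikely ever to happen.

\textbf{Equilibrium.} The gain from following the sample majority changes sign at most once as accuracy rises, from negative to positive. If the gain is nonpositive on average over $[\pl_\sigma,\ph_\sigma]$, it is therefore nonpositive at $\pl_\sigma$. Summing over the observations where $\sigma$ departs from majority rule gives $g_{\maj}(\pl_\sigma)\le g_\sigma(\pl_\sigma)=0$. We thus never need to know the drift of a general strategy on $(1/2,q]$, which is the subject of DH's Lemma~4.

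\section{Concluding Discussion}

The proof uses equilibrium beliefs only through their support, and uses the dynamics only through \eqref{eq:drift} and the possibility of an initial run of mistakes. It does not need DH's general description of steady states (their Theorem~1). That result nevertheless follows from the same barrier, applied on both sides of a root.

\begin{cor}\label{cor:half}
Every steady state of $\sigma$ is a fixed point of $\phi_\sigma$. Conversely, a fixed point $x^*$ is a steady state if $\phi_\sigma(x)>x$ for all $x$ slightly below $x^*$, or if $\phi_\sigma(x)<x$ for all $x$ slightly above $x^*$.
\end{cor}

\appendix
\section{Proofs}

In arguments about a fixed strategy we drop the subscript $\sigma$ and condition on the seeds. Conclusions that hold almost surely, or with positive probability, for every seed realization also hold unconditionally.

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
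The state-symmetric strategies form a nonempty compact convex set. Fix $n$ and let the other agents use $\sigma$. The joint law of the state and an agent's observation does not depend on her own strategy. It is continuous in $\sigma$, and it is unchanged by flipping the state and mirroring the observation. Her state-symmetric best responses therefore form a nonempty convex set, and this correspondence has a closed graph. Kakutani's theorem gives a symmetric equilibrium for each $n$. By compactness, a subsequence of these converges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Agent $t+1$ adds $1+C$ points of score. Let $\xi_{t+1}$ be the share that goes to correct signals, and let $\zeta_{t+1}$ indicate that her own signal is correct. Then $\E_t\xi_{t+1}=\Phi(p_t)$ and $\E_t\zeta_{t+1}=q$. If $S_0$ is the total seed score, then
\[
\Delta_t=\lambda\,\frac{\xi_{t+1}-x_t}{t+\alpha}+(1-\lambda)\,\frac{\zeta_{t+1}-z_t}{t+\beta},
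\qquad \alpha=1+\frac{S_0}{1+C},\quad\beta=1+n_0.
\]
Both numerators lie in $[-1,1]$, so $|\Delta_t|\le1/t$. Replacing both denominators by $t$ changes the expression by at most $\max\{\alpha,\beta\}/t^2$ and makes its conditional mean $g(p_t)/t$. This proves \eqref{eq:drift}. Taylor's formula $V(p_{t+1})=V(p_t)+V'(p_t)\Delta_t+O(\Delta_t^2)$ then gives \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Take $V(p)=\int_0^pg$. By \eqref{eq:test},
\[
V(p_t)-\sum_{i=1}^{t-1}\frac{g(p_i)^2}{i}+\sum_{i=1}^{t-1}\frac c{i^2}
\]
is a submartingale. It is bounded above, so it converges almost surely to a finite limit. As $V$ is bounded, it follows that $\sum_i g(p_i)^2/i<\infty$ and that $V(p_t)$ converges.

Since $\Delta_t\to0$, the limit points of $p_t$ form an interval. The nonconstant polynomial $V$ is constant on this interval, so the interval is a single point $p_\infty$. Finiteness of the sum forces $g(p_\infty)=0$.

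Finally, $x_t=t^{-1}\sum_{i\le t}\xi_i+O(1/t)$ and $\E_t\xi_{t+1}=\Phi(p_t)\to\Phi(p_\infty)$. The strong law for bounded martingale differences gives $x_t\to\Phi(p_\infty)$.
\end{proof}

The next lemma is the barrier estimate behind Proposition~\ref{prop:trap}.

\begin{lem}\label{lem:barrier}
Let $b\in(0,1)$ and $\delta>0$, and suppose that for some $M\ge0$,
\begin{equation}\label{eq:quad}
g(p)\le M(b-p)^2\qquad\text{for all }p\in[0,b].
\end{equation}
For all sufficiently large $T$, on the event $\{p_T\le b-\delta\}$,
\[
\Prob_T[\,p_t\ge b\text{ for some }t\ge T\,]\le1/4.
\]
\end{lem}

\begin{proof}
Take $T\ge3$ with $T^{-1/3}<\delta$. Let $d_t=b-p_t$ and $\tau=\inf\{t\ge T:d_t\le t^{-1/3}\}$. For $T\le t<\tau$ we have $td_t^2\ge td_t^3>1$. We also have $d_t>t^{-1/3}\ge2/t$, so $d_{t+1}\ge d_t/2>0$. Now use the identity
\[
\frac1{d_{t+1}}=\frac1{d_t}+\frac{\Delta_t}{d_t^2}+\frac{\Delta_t^2}{d_t^2\,d_{t+1}}.
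\]
By \eqref{eq:drift} and \eqref{eq:quad}, with $c=M+\kappa+2$,
\[
\E_t\frac1{d_{t+1}}\le\frac1{d_t}+\frac Mt+\frac{\kappa}{t^2d_t^2}+\frac2{t^2d_t^3}\le\frac1{d_t}+\frac ct .
\]
Hence $W_t=t^{-1/3}/d_t$ satisfies $\E_tW_{t+1}\le W_t+ct^{-4/3}$ for $T\le t<\tau$. The stopped process is positive and bounded, and $W_\tau\ge1$ when $\tau<\infty$. For every $N\ge T$, therefore,
\[
\Prob_T[\tau\le N]\le\E_TW_{\tau\wedge N}\le\frac{T^{-1/3}}{\delta}+c\sum_{t\ge T}t^{-4/3}.
\]
The right side does not depend on $N$ and tends to zero as $T\to\infty$. On $\{\tau=\infty\}$ we have $p_t<b$ for all $t\ge T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trap}]
Any root $r$ has points $b\ge r$ arbitrarily close to it that satisfy \eqref{eq:quad}. If $g'(r)\ge0$, take $b=r$ and use Taylor's formula. If $g'(r)<0$, take any $b$ slightly above $r$. Then $g<0$ near $b$, so $g(p)/(b-p)^2$ is bounded above on $[0,b)$. Starting from a root below $1/2$, we can thus fix such a $b<1/2$.

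With positive probability, the first $T$ private signals are all wrong and agents $2,\dots,T$ draw only wrong signals. (Agent~1 has put a wrong signal in the pool.) These agents must endorse wrong signals, whatever their strategy. On this event $x_T$ and $z_T$ are $O(1/T)$, so $p_T\le b/2$ if $T$ is large. Lemma~\ref{lem:barrier} and Proposition~\ref{prop:conv} now give $\Prob[p_\infty\le b]>0$. There are finitely many roots, so $p_\infty$ equals some particular root $p<1/2$ with positive probability. Then $\Phi(p)$ is a strictly misleading steady state.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:maj}]
Drop the subscript $\maj$.

(i) We first show that $A$ is strictly concave on $[1/2,1]$. Let $w=\min\{C,K-C\}\ge1$. By the formulas for $L_k$ and $U_k$, majority rule makes
\[
w\,\mathbf 1\{(s,k)\in O^+\}+\sum_{m=K-C+1}^{C}\mathbf 1\{k\ge m\}
\]
positive endorsements, where the sum is empty if $C\le K/2$. Let $Q_m=\sum_{k\ge m}P_k$, so that $Q_m'(p)=K\binom{K-1}{m-1}p^{m-1}(1-p)^{K-m}$. Taking expectations gives $A=wH+J$, where $H$ is the probability of $O^+$ and $J=\sum_{m=K-C+1}^CQ_m$.

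If $K=2h+1$, then $H=Q_{h+1}$. If $K=2h$, then $H=qQ_h+(1-q)Q_{h+1}$. In these two cases $H'$ is a positive multiple of
\[
[p(1-p)]^h\qquad\text{and}\qquad[p(1-p)]^{h-1}\bigl[q-(2q-1)p\bigr],
\]
respectively. Since $h\ge1$ and $q>1/2$, both are strictly decreasing on $[1/2,1]$. If the sum defining $J$ is nonempty, its second derivative telescopes:
\[
J''=K(K-1)\,(B_{K-C-1}-B_{C-1}),\qquad B_i=\tbinom{K-2}{i}p^i(1-p)^{K-2-i}.
\]
The two indices add to $K-2$ and $C-1$ is the larger, so $J''\le0$ for $p\ge1/2$. This proves strict concavity.

At $p=1/2$, the counts $k$ and $K-k$ are equally likely, and $U_k+L_{K-k}=C$. Ties are resolved correctly with probability $q>1/2$. So $A(1/2)\ge C/2$. Since $A(1)=C$, strict concavity gives $A(p)>Cp$ on $(1/2,1)$. Now write
\[
g(p)=\Bigl(1-\frac{\lambda C}{1+C}\Bigr)(q-p)+\frac{\lambda}{1+C}\bigl(A(p)-Cp\bigr).
\]
This is positive on $[1/2,q)$, and also at $q$ if $\lambda>0$. Being concave on $[1/2,1]$ and negative at $1$, it has exactly one root $p^I$ there, and $p^I\in[q,1)$. Then $A(p^I)>Cq$, so $\Phi(p^I)>q$.

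(ii) Let $p$ be a root and $x=\Phi(p)$ the corresponding fixed point of $\phi$. If $p\ge1/2$, then $x>q$ by (i). If $p<1/2$, then $x<1/2$, because $p$ is a weighted average of $x$ and $q$. So $\phi$ has a fixed point in $[0,1/2]$ exactly when $g$ has a root there. Since $g(0)>0$, this means $\min_{[0,1/2]}g\le0$. On this interval,
\[
g(p)=(q-p)\bigl(1-\lambda R(p)\bigr),\qquad R(p)=\frac{q-\Phi(p)}{q-p},
\]
and $R$ does not depend on $\lambda$. Let $R^*=\max_{[0,1/2]}R\ge R(0)>0$. The minimum of $g$ has the sign of $1-\lambda R^*$. Hence $\lambda^*=1/R^*$ if $R^*\ge1$, and $\lambda^*=\infty$ otherwise. The claim follows in both cases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:belief}]
Fix $0<a<\pl_\sigma$ and $\ph_\sigma<b<1$. Since $g_{\sigma_j}\to g_\sigma$ uniformly, there is $\epsilon\in(0,1)$ such that, for all large $j$, we have $g_{\sigma_j}\ge\epsilon$ on $[0,a]$ and $g_{\sigma_j}\le-\epsilon$ on $[b,1]$. For these $j$, the function $V(p)=\operatorname{dist}(p,[a,b])^2$ satisfies $V'g_{\sigma_j}\le-\epsilon V$.

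Let $v_{j,t}\in[0,1]$ be the expectation of $V(p_t)$ under $\sigma_j$, given the seeds. By \eqref{eq:test}, $v_{j,t+1}\le(1-\epsilon/t)v_{j,t}+c/t^2$, with $c$ independent of $j$. For $t\ge T\ge1$, iteration gives
\[
v_{j,t}\le\prod_{i=T}^{t-1}\Bigl(1-\frac\epsilon i\Bigr)+c\sum_{i\ge T}\frac1{i^2}.
\]
Letting $t\to\infty$ and then $T\to\infty$ shows that $v_{j,t}\to0$ as $t\to\infty$, uniformly in large $j$. Thus $n_j^{-1}\sum_{t<n_j}v_{j,t}\to0$. Averaging over the seeds, bounded convergence gives $\int V\,d\mu_{\sigma_j,n_j}\to0$. Every weak limit point is therefore supported on $[a,b]$. Let $a\uparrow\pl_\sigma$ and $b\downarrow\ph_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Take symmetric equilibria $\sigma_j\to\sigma$ with $n_j\to\infty$, and write $\pl=\pl_\sigma$. Passing to a subsequence, assume that $\mu_{\sigma_j,n_j}$ converges weakly to some $\mu$. By Lemma~\ref{lem:belief}, $\mu$ is supported on $[\pl,\ph_\sigma]\subset(0,1)$.

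At sampling accuracy $p$, the probability of $o=(s,k)$ in state $1$ minus its probability in state $-1$ is
\[
\ell_o(p)=q_sP_k(p)-q_{-s}P_{K-k}(p).
\]
In society $j$, replacing a negative endorsement at $o$ by a positive one changes the agent's ex ante payoff by $\frac u2\int\ell_o\,d\mu_{\sigma_j,n_j}$. Since $\ell_o$ is continuous, optimality for large $j$ implies that
\begin{equation}\label{eq:br}
\sigma\text{ chooses }U_k\text{ at }o\text{ if }\int\ell_o\,d\mu>0,\quad\text{and }L_k\text{ if }\int\ell_o\,d\mu<0.
\end{equation}
Let $D$ be the set of $o=(s,k)\in O^+$ at which the shortfall $e_o=U_k-\bar\sigma(o)$ is positive. It is nonempty because $\sigma\ne\sigma^{\maj}$. Pairing each observation with its mirror in the definition of $A_\sigma$ gives $A_{\maj}-A_\sigma=\sum_{o\in D}e_o\ell_o$. Since $g_\sigma(\pl)=0$, we obtain
\begin{equation}\label{eq:gap}
g_{\maj}(\pl)=\frac\lambda{1+C}\sum_{o\in D}e_o\,\ell_o(\pl).
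\end{equation}

For $o\in O^+$ and $p\in(0,1)$, the sign of $\ell_o(p)$ is that of
\begin{equation}\label{eq:sign}
\frac{q_s}{q_{-s}}\Bigl(\frac p{1-p}\Bigr)^{2k-K}-1.
\end{equation}
This is nondecreasing in $p$, positive for $p>q$, and positive for all $p$ if $k=K/2$. Let $o\in D$. By \eqref{eq:br}, $\int\ell_o\,d\mu\le0$, so $\ell_o\le0$ somewhere on $[\pl,\ph_\sigma]$. By \eqref{eq:sign}, it follows that
\[
\ell_o(\pl)\le0,\qquad \pl\le q,\qquad k>K/2.
\]
So \eqref{eq:gap} gives $g_{\maj}(\pl)\le0$. Since $g_{\maj}>0$ on $[1/2,q]$ by Lemma~\ref{lem:maj}(i), we must have $\pl<1/2$.

It remains to find a strictly negative term in \eqref{eq:gap}. Take $(s,k)\in D$. We claim that $(-1,k)\in D$. Indeed, if $s=1$, then $L_k<U_k$ and $\int\ell_{(-1,k)}\,d\mu<\int\ell_{(1,k)}\,d\mu\le0$, so $\sigma$ chooses $L_k$ at $(-1,k)$ by \eqref{eq:br}. Because $\pl<1/2$, \eqref{eq:sign} gives $\ell_{(-1,k)}(\pl)<0$. Hence $g_{\maj}(\pl)<0$.
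\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Lemma~\ref{lem:maj}(ii), $g_{\maj}\ge0$ on $[0,1/2]$. Proposition~\ref{prop:compare} then excludes every limit equilibrium other than $\sigma^{\maj}$, and Proposition~\ref{prop:exist} says that one exists.

(b) By Lemma~\ref{lem:maj}, $p^I$ is the only root of $g_{\maj}$. By Proposition~\ref{prop:conv}, $x_t\to\Phi_{\maj}(p^I)>q$ almost surely.

(c) Here $\lambda\ge\lambda^*>0$. Let $\sigma$ be a limit equilibrium. Then $g_\sigma$ has a root below $1/2$, by Lemma~\ref{lem:maj} if $\sigma=\sigma^{\maj}$ and by Proposition~\ref{prop:compare} otherwise. Apply Proposition~\ref{prop:trap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
Proposition~\ref{prop:conv} gives the first claim. It also gives the second when $\lambda=0$, since there is then only one root. Let $\lambda>0$. Then $g(\lambda x+(1-\lambda)q)=\lambda(\phi(x)-x)$. In the first case of the corollary, the root $r=\lambda x^*+(1-\lambda)q$ therefore has $g>0$ on $[a,r)$ for some $a\in(0,r)$. The second case is its mirror image.

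As in the proof of Proposition~\ref{prop:trap}, choose $b\ge r$ satisfying \eqref{eq:quad} so that $r$ is the only root in $[a,b]$. Lemma~\ref{lem:barrier} uses only \eqref{eq:drift} and \eqref{eq:quad}. Since $g(a)>0$, it also applies to $1-p_t$ with barrier $1-a$. So if $p_T$ lies in the middle third of $[a,b]$ at a late time $T$, then with probability at least $1/2$ the process stays in $(a,b)$ forever, and hence converges to $r$.

Finally, consider a long run of wrong signals and draws, followed by a much longer run of correct ones. This has positive probability, and it moves $p_t$ from near $0$ to near $1$ in steps of size at most $1/t$. The middle third is thus visited at arbitrarily late times with positive probability.
\end{proof}

\end{document}
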